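\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools,tikz-cd,fullpage}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\core}[1]{\mathscr{K}(#1)}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\ld}[1]{{}^{*}#1}
\newcommand{\CH}[1]{(\mathrm{CH}_{#1})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{newdef}{Definition}[section]
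\newtheorem{ex}[newdef]{Example}
\newtheorem{remark}[newdef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[newdef]{Theorem}
\newtheorem{lemma}[newdef]{Lemma}
\newtheorem{prop}[newdef]{Proposition}
\newtheorem{cor}[newdef]{Corollary}
\numberwithin{equation}{section}

\title{Frobenius structures and homotopy fixed points of orthogonal group actions on higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the description of symmetric Frobenius algebras as homotopy fixed points to arbitrary symmetric monoidal $(\infty,n)$-categories. From the Cobordism Hypothesis in dimension $n-1$ we construct an $O(n)$-action on a space of objects containing the fully-dualizable ones, and show that its homotopy fixed points are non-degenerate invariant traces on the $(n-1)$-sphere. For $SO(2)$ the result is unconditional, and it identifies the fixed points on rigid monoidal categories with twisted pivotal structures. Granting the Cobordism Hypothesis in dimension two, we also classify the $SO(3)$-fixed points on all finite tensor categories, semi-simple or not.
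\end{abstract}
\maketitle

\section{Introduction}
A homotopy fixed point of a circle action on a bicategory is a small amount of data: an object, and a trivialization of the loop which the circle traces out at that object. Hesse, Schweigert and Valentino \cite[Theorem 4.1]{hsv} proved this for the trivial action. They deduced that the fixed points on the core of finite-dimensional semi-simple algebras over an algebraically closed field are symmetric Frobenius algebras. Non-trivial actions on bicategories, in particular the one given by the Serre automorphism, were treated in \cite{hv}, and the corresponding $O(2)$-action in \cite{ms}. Beyond bicategories this description is false (Example \ref{ex:hopf}), because fixed points carry higher coherence data.

In this paper we give a description which holds at every categorical level. The actions of interest come from the Cobordism Hypothesis \cite{lurie}, by which $O(n)$ acts on the fully-dualizable objects of a symmetric monoidal $(\infty,n)$-category $\cC$. This action is normally obtained from the Cobordism Hypothesis in dimension $n$, and has been hard to access otherwise, cf.\ \cite[Remark 6.2.10]{masuda}. That construction also leaves out objects which are not fully dualizable, such as non-semi-simple algebras for $n=2$ and non-semi-simple tensor categories for $n=3$.

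Our main result is Theorem \ref{thm:main}. Using the Cobordism Hypothesis only in dimension $n-1$, it constructs an $O(n)$-action on a larger space $X^S$ of \emph{Serre objects}, and computes the homotopy fixed points of every group $G\to O(n)$. For $G=SO(n)$ it reads
\begin{equation}\label{eq:intro}
(X^S)^{hSO(n)}\simeq\left\{(F,\tau)\ \middle|\
\begin{array}{l}F\text{ an oriented $(n-1)$-dimensional field theory in }\cC,\\
\tau:F(S^{n-1})\to\one\text{ non-degenerate and $SO(n)$-invariant}\end{array}\right\}.
\end{equation}
For $n=2$ the right-hand side is the space of Calabi-Yau objects of $\cC$, and \eqref{eq:intro} is unconditional. For algebras it gives the symmetric Frobenius algebras over any commutative ring, with no semi-simplicity assumption, and the Calabi-Yau dg algebras.

For fully-dualizable objects, and granting the Cobordism Hypothesis in dimension $n$, formula \eqref{eq:intro} follows from \cite[Theorem 3.1.8 and Remark 4.2.7]{lurie}. Our notion of non-degeneracy is taken from there. The new point is that the argument can be reversed: the space of non-degenerate traces carries an evident $O(n)$-action, and this can be used to \emph{construct} the action on objects. A related use of circle-invariant traces, to construct framed $E_2$-algebras, appears in \cite{br}.

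We give two applications one categorical level above \cite{hsv}. Corollary \ref{cor:pivotal} shows that the $SO(2)$-fixed point structures on a rigid monoidal category are its twisted pivotal structures. An answer of this form was predicted in \cite{sp,dss}, and is described as conjectural in \cite[Section 3.1]{hss}. Corollary \ref{cor:spherical} shows that $O(3)$ acts on the space of all finite tensor categories, and classifies the $SO(3)$-fixed points. In particular, a pivotal structure lifts to an $SO(3)$-fixed point if and only if it is spherical, and the lifts are the non-zero two-sided modified traces. The link with sphericality was conjectured in \cite{dss}, and established for complex fusion categories in \cite[Theorem 6.5]{fst}.

We do not prove the Cobordism Hypothesis, and we do not construct $n$-dimensional field theories. For $n\geq3$ our results rest on Lurie's theorem in dimension $n-1$, whose proof in \cite{lurie} is a detailed sketch; see also \cite{gp}.

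The paper is organized as follows. Section \ref{sec:bord} fixes notation for bordisms and proves a lemma about discs. Section \ref{sec:actions} treats homotopy fixed points in general and recovers the bicategorical results. Section \ref{sec:results} contains the main theorem and its applications.

Throughout, spaces are $\infty$-groupoids, and $Y^{hG}$ and $Y_{hG}$ are the limit and colimit over $BG$. An \emph{embedding} of spaces is an equivalence onto a union of components. We write $\core{\cC}$ for the core of $\cC$ and $\Map$ for spaces of morphisms. We put $\Omega\cC=\End(\one)$, and $\Omega^{-1}\cC$ is the delooping of $\cC$, in which adjoints are duals.

\section{Bordisms and non-degenerate morphisms}\label{sec:bord}
Fix $n\geq2$, put $m=n-1$, and let $\cC$ be a symmetric monoidal $(\infty,n)$-category. Let $X\subset\core{\cC}$ be the space of $m$-dualizable objects, that is, of objects which are fully dualizable after discarding the non-invertible $n$-morphisms.

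Let $Y$ be an $O(m)$-space. A \emph{$Y$-structure} on a manifold $M$ of dimension $k\leq m$ is an equivariant map from the frame bundle of $TM\oplus\mathbb{R}^{m-k}$ to $Y$. Manifolds with $Y$-structure form the bordism $(\infty,m)$-category $\Bord_m^Y$. We use the Cobordism Hypothesis in the following form \cite[Corollary 2.4.10 and Theorem 2.4.18]{lurie}.
\begin{itemize}
\item[$\CH{m}$] The space $X$ carries an $O(m)$-action, and evaluation at points is an equivalence
\[\Fun^\ot(\Bord_m^Y,\cC)\simeq\Map^{O(m)}(Y,X).\]
The action is natural in $\cC$, and the equivalence is natural in $\cC$ and $Y$.
\end{itemize}
Let $Z:\Bord_m^X\to\cC$ be the theory corresponding to $\id_X$. We write $\Gamma(M)$ for the space of $X$-structures on $M$, and $Z(s)$ for the value of $Z$ on $M$ with structure $s$. If $r\in\Gamma(\partial M)$, then $\Gamma(M;r)$ is the space of structures extending $r$.

For $0\leq k\leq m$, the equator cuts $S^k$ into bordisms
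\[D^k_-:\emptyset\to S^{k-1},\qquad D^k_+:S^{k-1}\to\emptyset,\]
where $S^{-1}=\emptyset$. A structure $s\in\Gamma(S^k)$ restricts to structures $s_\pm$ on them. Then $Z(s_\pm)$ are $1$-morphisms of $\Omega^{k-1}\cC$, and $Z(s)=Z(s_+)\circ Z(s_-)$ is an object of $\Omega^k\cC$.

\begin{newdef}\label{def:nd}
A morphism $Z(s)\to\one$ is \emph{non-degenerate} if it is the counit of an adjunction $Z(s_+)\dashv Z(s_-)$. A morphism $\one\to Z(s)$ is \emph{non-degenerate} if it is the unit of an adjunction $Z(s_-)\dashv Z(s_+)$. We denote the spaces of such morphisms by $\Map^\nd$.
\end{newdef}

For $k=0$ these are the perfect pairings and copairings. We need two standard facts.
\begin{itemize}
\item[(A)] For a $1$-morphism $f$ in an $(\infty,2)$-category, the space of pairs consisting of a $1$-morphism $g$ and a counit $f\circ g\to\id$ is empty or contractible. The same holds for units $\id\to f\circ g$. Indeed, if such pairs exist, they are the terminal, respectively initial, objects in the $\infty$-category of all pairs.
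\item[(B)] For $1\leq k\leq m$, the value of $Z$ on $D^k_\pm$ with any $X$-structure is non-degenerate. For framed discs the triangle identities are given by handle cancellation \cite[Sections 3.1 and 3.4]{lurie}. Every $X$-structure on a disc is induced by a framing and a point of $X$.
\end{itemize}

The following lemma is a converse to (B).

\begin{lemma}\label{lem:disc}
For $0\leq k\leq m$ and $r\in\Gamma(S^{k-1})$, the map
\[Z:\Gamma(D^k_-;r)\to\Map(\one,Z(r))\]
is an embedding. For $k\geq1$ its image is $\Map^\nd(\one,Z(r))$.
\end{lemma}
\begin{proof}
For $k=0$ the map is the inclusion $X\subset\core{\cC}$. Let $k\geq1$, and let $r_0\in\Gamma(S^{k-2})$ be the common boundary of $r_+$ and $r_-$.

Let $P$ be the space of structures on $D^k_-$ which extend $r_+$. It is contractible, because the inclusion of the hemisphere $D^{k-1}_+$ into the disc $D^k_-$ is a homotopy equivalence. Let $Q$ be the space of pairs consisting of $g:\one\to Z(r_0)$ and a unit $\one\to Z(r_+)\circ g$. By (B) we have a commutative square
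\[
\begin{tikzcd}
P\rar{Z}\dar & Q\dar\\
\Gamma(D^{k-1}_-;r_0)\rar{Z} & \Map(\one,Z(r_0)).
\end{tikzcd}
\]
Thus $Q$ is non-empty, and hence contractible by (A). So the top map is an equivalence. The bottom map is an embedding by induction. The pullback therefore embeds into $Q$ and meets every component, so the square is cartesian. On the vertical fibres over $r_-$ we obtain $\Gamma(D^k_-;r)\simeq\Map^\nd(\one,Z(r))$.
\end{proof}

\section{Group actions on higher categories and their homotopy fixed points}\label{sec:actions}
Let $G_0\subset G_1$ be compact Lie groups and let $W$ be a $G_0$-space. The coinduced $G_1$-space is $\Map^{G_0}(G_1,W)$. The next lemma is formal, but it allows us both to construct actions and to compute their fixed points.

\begin{lemma}\label{lem:coind}
Let $p:E\to\Map^{G_0}(G_1,W)$ be a $G_1$-map, and let $\pi:E\to W$ be its composite with evaluation at the identity.
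\begin{enumerate}
\item If $\pi$ is an embedding, then the $G_0$-action on its image extends to a $G_1$-action, for which $p$ is the orbit map.
\item For any homomorphism $G\to G_1$, the map $p$ induces a map $E^{hG}\to\Map^{G_0}((G_1)_{hG},W)$. Its fibre over a point $F$ is $(E_F)^{hG}$, where $E_F$ is the fibre of $p$ over the point underlying $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\pi$ is $G_0$-equivariant. For (1), transport the action of $G_1$ along $\pi$, and note that $p(e)(g)=\pi(ge)$ by equivariance. For (2), we have $\Map^{G_0}(G_1,W)^{hG}\simeq\Map^{G_0}((G_1)_{hG},W)$, and limits commute with fibres.
\end{proof}

If $SO(2)$ acts on a higher category, the orbit of an object $c$ is an automorphism $S_c:c\to c$, which we call its \emph{orbit loop}.

\begin{prop}\label{prop:circle}
Let $SO(2)$ act on an $(\infty,n)$-category $\cD$, with $n$ arbitrary. For each object $c$, the space of isomorphisms $S_c\cong\id_c$ carries a canonical $SO(2)$-action. The objects of $\cD^{hSO(2)}$ are the pairs $(c,\lambda)$, where $\lambda$ is a homotopy fixed point of this action. The morphisms from $(c,\lambda)$ to $(c',\lambda')$ are given by $\Hom(c,c')^{hSO(2)}$.
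\end{prop}
\begin{proof}
Cores and hom-categories commute with limits. Apply Lemma \ref{lem:coind} with $G_0=1$, $G=G_1=SO(2)$ and $E=W=\core{\cD}$, where $p$ is the orbit map to the free loop space. The fibre of $p$ over the constant loop at $c$ is the space of null-homotopies of $S_c$.
\end{proof}

\begin{remark}\label{rem:low}
If $\cD$ is an ordinary category, then $\cD^{hSO(2)}$ is the full subcategory of objects with trivial orbit loop. If $\cD$ is a bicategory, the isomorphisms $S_c\cong\id_c$ form a set, on which the connected group $SO(2)$ acts trivially. So an object of $\cD^{hSO(2)}$ is just a pair $(c,\lambda:S_c\cong\id_c)$. The orbit loop of $f\in\Hom(c,c')$ is the composite $f\cong f\circ S_c\cong S_{c'}\circ f\cong f$ built from $\lambda$ and $\lambda'$. Hence the $1$-morphisms are those which intertwine $\lambda$ and $\lambda'$, and there is no condition on $2$-morphisms. This recovers \cite[Theorem 4.1]{hsv} and \cite[Theorem 4.3]{hv}.
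\end{remark}

\section{Homotopy fixed points of the O(n)-action}\label{sec:results}
We return to the setting of Section \ref{sec:bord}. An object $x\in X$, placed at the centre of $D^m_+$, determines a structure on this disc up to contractible choice. Let
\[e_x:Z(r_x)\to\one\]
be the value of $Z$ on it, where $r_x\in\Gamma(S^{m-1})$ is the boundary structure.

\begin{newdef}
An object $x\in X$ is a \emph{Serre object} if $e_x$ has a right adjoint, and this adjoint $e_x^R:\one\to Z(r_x)$ is non-degenerate. We write $X^S\subset X$ for the space of Serre objects.
\end{newdef}

For $n=2$ we have $e_x=\ev_x$. The Serre endomorphism $S_x$ is defined by $\ev_x^R\cong(S_x\ot\id)\circ\coev_x$, so $x$ is a Serre object precisely when $S_x$ exists and is invertible. For $n=3$, recall from \cite{dss} that a $2$-dualizable object $x$ is \emph{Radford} if the unit and counit of $\ev_x\dashv\ev_x^R$ have right adjoints.

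\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\cC$ be a symmetric monoidal $(\infty,n)$-category, and assume $\CH{n-1}$.
\begin{enumerate}
\item The $O(n-1)$-action on $X$ preserves $X^S$, and extends there to an $O(n)$-action which is natural in $\cC$. For $n=2$, the orbit loop of $x$ is its Serre automorphism.
\item Let $G\to O(n)$ be a homomorphism of topological groups, and put $Y=O(n)_{hG}$. Then $(X^S)^{hG}$ is equivalent to the space of pairs
\[F\in\Fun^\ot(\Bord^Y_{n-1},\cC),\qquad\tau\in\Map^\nd(F(S^{n-1}),\one)^{hG}.\]
Here $S^{n-1}$ carries the $G$-invariant $Y$-structure $O(n)\to Y$. For $G=SO(n)$, the functor $F$ is an oriented field theory.
\item Every fully-dualizable object is a Serre object. For $n=3$, so is every Radford object.
\item If $\CH{n}$ holds as well, then on fully-dualizable objects the action in \textup{(1)} agrees with the one given by $\CH{n}$. The equivalence in \textup{(2)} then sends an $n$-dimensional field theory to its restriction to dimension $n-1$, together with its value on $D^n_+$.
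\end{enumerate}
\end{theorem}
\begin{proof}
The frame bundle of $S^m$ is $O(n)$, so
\[\Gamma(S^m)=\Map^{O(m)}(O(n),X)\]
is the coinduced $O(n)$-space. The map $Z:\Gamma(S^m)\to\core{\Omega^m\cC}$ is $O(n)$-invariant, since $O(n)$ acts by diffeomorphisms of $S^m$. Hence $O(n)$ acts on the space of all pairs $(s,\tau)$ with $s\in\Gamma(S^m)$ and $\tau:Z(s)\to\one$. Let $E$ be the union of components on which $\tau$ is non-degenerate.

First we check that $O(n)$ preserves $E$. Any point of $S^m$ can serve as the pole of a decomposition into hemispheres, and these decompositions vary continuously. Being a counit is invariant under equivalence, so it is a locally constant condition on the pole. As $S^m$ is connected, non-degeneracy does not depend on the pole. The group $O(n)$ permutes the decompositions, and so preserves non-degeneracy.

Let $\pi:E\to X$ evaluate $s$ at the centre of $D^m_+$. Fixing its value $x$ determines $s_+$ up to contractible choice. So the fibre of $\pi$ over $x$ is the space of pairs
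\[s_-\in\Gamma(D^m_-;r_x),\qquad\text{a counit }\tau:e_x\circ Z(s_-)\to\one.\]
By Lemma \ref{lem:disc}, this is the space of pairs consisting of a \emph{non-degenerate} morphism $g:\one\to Z(r_x)$ and a counit $e_x\circ g\to\one$. By (A), it is contractible if $x$ is a Serre object, and empty otherwise. Thus
\begin{equation}\label{eq:E}
\pi:E\xrightarrow{\ \simeq\ }X^S.
\end{equation}

Lemma \ref{lem:coind}(1) now gives the $O(n)$-action. It is natural because symmetric monoidal functors preserve every step of the construction. For $n=2$, the same lemma says that the loop $s$ is the orbit of $x$. If $f$ is its monodromy, then $Z(s_-)=(f\ot\id)\circ\coev_x$ is right adjoint to $\ev_x$. So $f\cong S_x$, with the appropriate orientation of the circle. This proves (1).

By Lemma \ref{lem:coind}(2), the space $E^{hG}$ maps to $\Map^{O(m)}(Y,X)$ with fibres $\Map^\nd(F(S^m),\one)^{hG}$. By $\CH{m}$, the base is $\Fun^\ot(\Bord^Y_m,\cC)$. For $G=SO(n)$ we have $Y=O(m)/SO(m)$, so a $Y$-structure is an orientation. This proves (2).

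For (3) we use the exchange argument of \cite[Section 3.4]{lurie} and \cite{dss}. Let $f$ and $g$ be the values of $Z$ on the hemispheres $D^{m-1}_+$ and $D^{m-1}_-$ of $r_x$. By (B), $e_x$ is the counit of an adjunction $f\dashv g$. Let $u$ be its unit, and suppose that $e_x$ and $u$ have right adjoints. Taking right adjoints commutes with whiskering and reverses composition. So
\[e_x^R:\id\to f\circ g,\qquad u^R:g\circ f\to\id\]
satisfy the triangle identities for $g\dashv f$, and $e_x^R$ is non-degenerate. For $n=3$, the assumption on $e_x$ and $u$ is the Radford condition. If $x$ is fully dualizable, it comes from the $(\infty,n)$-category with duals $\cC^{\mathrm{fd}}$. By naturality, $f$, $g$, $e_x$ and $u$ may be formed there, so the assumption holds.

For (4), let $X_n$ be the space of fully-dualizable objects with the action given by $\CH{n}$, and let $Z_n$ be the corresponding universal theory. Its restriction to dimension $m$ is classified by an $O(m)$-map $X_n\to X$, whose underlying map is the inclusion. Evaluation at the centre identifies the space of $X_n$-structures on $D^n_+$ with $X_n$, equivariantly for $O(n)$. By (B) in dimension $n$, the assignment
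\[w\mapsto(w|_{S^m},Z_n(w))\]
is an $O(n)$-map $X_n\to E$. Its composite with $\pi$ is the inclusion of $X_n$, up to the fixed element of $O(n)$ which compares the frames at the pole and at the centre. By \eqref{eq:E}, it is an equivariant equivalence onto $\pi^{-1}(X_n)$. The formula also gives the claimed effect on fixed points.
\end{proof}

\begin{remark}\label{rem:uncond}
Let $n=2$. Then $\Gamma(S^1)$ is the free loop space of the space of dualizable objects, and $Z$ sends a loop to the trace of its monodromy. Lemma \ref{lem:disc} reduces to the statement that $f\mapsto(f\ot\id)\circ\coev_x$ identifies automorphisms of $x$ with perfect copairings. To obtain the $SO(2)$-action and its fixed points, the proof therefore uses nothing from $\CH{1}$ except the $SO(2)$-invariance of the trace. This invariance is proved in \cite{tv}, and independently of the Cobordism Hypothesis in \cite{af}.

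Thus the following holds unconditionally in every symmetric monoidal $(\infty,2)$-category. The Serre automorphism generates a coherent $SO(2)$-action on $X^S$. Its homotopy fixed points are the dualizable objects $x$ with an $SO(2)$-invariant counit $\ev_x\circ\coev_x\to\id_\one$, that is, the Calabi-Yau objects of \cite[Definition 4.2.6]{lurie}.
\end{remark}

\subsection{Symmetric Frobenius algebras as homotopy fixed points}
Let $\cV$ be a symmetric monoidal $\infty$-category with geometric realizations, preserved by the tensor product in each variable. Let $\Mor(\cV)$ be the $(\infty,2)$-category of algebras, bimodules and bimodule maps in $\cV$ \cite{haugseng}. Every algebra $A$ is dualizable, and its oriented $1$-dimensional theory is factorization homology \cite[Section 4.1]{lurie}, \cite{scheimbauer}. The value on the circle is therefore $\HH(A)=A\ot_{A^e}A$, where $A^e=A\ot A^{\mathrm{op}}$, with $SO(2)$ acting by rotation.

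\begin{cor}\label{cor:frob}
The Serre objects of $\Mor(\cV)$ are the algebras $A$ which are dualizable in $\cV$ and whose dual $A^\vee$ is an invertible bimodule. The $SO(2)$-homotopy fixed points are the algebras $A$ with an $SO(2)$-invariant map $\tau:\HH(A)\to\one$ for which the pairing $A\ot A\to\HH(A)\to\one$ is perfect.
\end{cor}
\begin{proof}
Let $M$ be an $A^e$-module. A map $A\ot_{A^e}M\to\one$ is a counit if and only if it induces equivalences
\[\Map(N,M\ot W)\to\Map(A\ot_{A^e}N,W)\]
for all algebras $B$, all $(A^e,B)$-bimodules $N$ and all right $B$-modules $W$. Both sides send geometric realizations in $N$ to limits. So it suffices to test on free bimodules $N=A^e\ot V\ot B$, where the map becomes $\Map(V,M\ot W)\to\Map(A\ot V,W)$. Hence the counits are the maps for which $A\ot M\to\one$ is perfect, cf.\ \cite[Section 4.6.2]{ha}. It follows that $\ev_A$ has a right adjoint precisely when $A$ is dualizable in $\cV$, and that then $S_A=A^\vee$. Now take $M=A$ and apply Theorem \ref{thm:main}.
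\end{proof}

If $\cV$ is the category of modules over a commutative ring, the maps $\tau$ form a set and invariance is automatic. The fixed points are then all symmetric Frobenius algebras, with Morita equivalences preserving the forms. If $\cV$ is the derived $\infty$-category of a field, they are the proper Calabi-Yau dg algebras of dimension zero.

\begin{remark}
On semi-simple algebras over an algebraically closed field $\Bbbk$, the sum of the matrix traces is a Morita invariant Frobenius form. It gives a section of the forgetful map from fixed points to algebras, and such a section trivializes the action. This recovers \cite[Corollary 4.2]{hsv}.

Without semi-simplicity the trivial action gives the wrong answer. The group $\Bbbk^\times$ of Morita self-equivalences of $\Bbbk[z]/(z^2)$ acts freely on its Frobenius forms, but it fixes the central unit $1$. So the two bigroupoids of fixed points over this algebra are inequivalent.
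\end{remark}

\subsection{Twisted pivotal categories as homotopy fixed points}
Let $\Bbbk$ be a field, and let $\mathrm{Pr}$ consist of presentable $\Bbbk$-linear categories, cocontinuous functors and natural transformations. Its algebras are monoidal categories, and they form a Morita $3$-category \cite{js,bjs}. In this subsection we use the underlying $(\infty,2)$-category.

Following \cite{bjs}, we call an algebra $\cB$ \emph{rigid} if it is generated by its subcategory $\cP$ of compact projective objects, and these have left and right duals in $\cP$. Ind-completions of finite tensor categories are examples. Let $\cD\subset\cB$ consist of the objects with all iterated duals. It contains $\cP$ and the invertible objects, and $\cP$ is a tensor ideal in it. Our convention is $\coev_x:\one\to x\ot x^*$ and $(\ld{x})^*=x$. We often write tensor products by juxtaposition.

\begin{newdef}\label{def:twisted}
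A \emph{twisted pivotal structure} on $\cB$ is an invertible object $\alpha$ together with natural isomorphisms $\sigma_x:x\ot\alpha\to\alpha\ot x^{**}$, for $x\in\cD$, such that
\begin{align}
\sigma_{x\ot y}&=(\sigma_x\ot\id)\circ(\id\ot\sigma_y),\label{eq:mult}\\
\sigma_{\ld{\alpha}}\circ\coev_{\ld{\alpha}}&=\coev_\alpha.\label{eq:norm}
\end{align}
An isomorphism of such structures is an isomorphism of the objects $\alpha$ which commutes with $\sigma$.
\end{newdef}

The name is taken from \cite{hss}. For $\alpha=\one$, equation \eqref{eq:norm} is automatic and $\sigma$ is a pivotal structure.

\begin{cor}\label{cor:pivotal}
Let $\cB$ be rigid. Then $\cB$ is a Serre object for $n=2$, and the space of $SO(2)$-homotopy fixed point structures on $\cB$ is equivalent to the groupoid of twisted pivotal structures. In particular, every pivotal structure determines an $SO(2)$-homotopy fixed point.
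\end{cor}
\begin{proof}
By the universal property of the relative tensor product, a cocontinuous functor $\HH(\cB)\to\Vect$ is a cocontinuous functor $t:\cB\to\Vect$ with a \emph{cyclic structure}. This means natural isomorphisms
\[\kappa_{x,y}:t(xy)\to t(yx),\qquad\kappa_{x,yz}=\kappa_{zx,y}\circ\kappa_{xy,z}.\]
A full rotation carries a marked point once around the circle, so the orbit loop of $(t,\kappa)$ is the automorphism $\kappa_{\one,-}$ of $t$, up to inversion. By Corollary \ref{cor:frob} and Remark \ref{rem:low}, the fixed point structures are the pairs $(t,\kappa)$ for which $t(-\ot-)$ is perfect and $\kappa_{\one,-}=\id$. We translate these conditions, in the way that \cite{bd} treats pivotal Grothendieck-Verdier categories.

We have $\cB\simeq\Fun(\cP^{\mathrm{op}},\Vect)$ and $\cB^\vee\simeq\Fun(\cP,\Vect)$. Duality in $\cP$ therefore gives an equivalence $\cB\to\cB^\vee$, $\alpha\mapsto t_\alpha$, where
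\[t_\alpha(p)=\Hom(p^*,\alpha)=\Hom(\one,p\alpha)\qquad(p\in\cP).\]
For $x\in\cD$, duality also gives isomorphisms
\begin{equation}\label{eq:rot}
\Hom(\one,xz)\cong\Hom(x^*,z)\cong\Hom(\one,zx^{**}),
\end{equation}
which are compatible with tensor products in $x$. Thus
\[t_\alpha(px)=t_{x\alpha}(p),\qquad t_\alpha(xp)\cong t_{\alpha x^{**}}(p).\]
So $\cB^\vee$ is the regular bimodule with one action twisted by the double dual. It is invertible, and $\cB$ is a Serre object. The first formula also shows that the pairing $t_\alpha(-\ot-)$ corresponds to the endofunctor $-\ot\alpha$ of $\cB$. It is perfect if and only if $\alpha$ is invertible, which we now assume.

By the Yoneda lemma, an isomorphism $\kappa_{-,x}$ is the same as an isomorphism $\sigma_x:x\alpha\to\alpha x^{**}$, through the formula
\begin{equation}\label{eq:kappa}
\kappa_{p,x}:\Hom(\one,px\alpha)\xrightarrow{\ \sigma_x\ }\Hom(\one,p\alpha x^{**})\overset{\eqref{eq:rot}}{\cong}\Hom(\one,xp\alpha).
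\end{equation}
The condition on $\kappa_{p,xy}$ becomes \eqref{eq:mult}. Natural transformations between cocontinuous functors extend uniquely from $\cP$, so this is a bijection between cyclic structures and families $\sigma$ satisfying \eqref{eq:mult}. For the same reason, \eqref{eq:kappa} also computes $\kappa_{p,x}$ when $p\in\cD$ and $x\in\cP$.

Finally put $p=\one$. Then \eqref{eq:kappa} defines a natural automorphism $\theta$ of the functor $x\mapsto\Hom(\one,x\alpha)$ on $\cD$, whose restriction to $\cP$ is $\kappa_{\one,-}$. This functor is corepresented by $\ld{\alpha}$, with universal element $\coev_{\ld{\alpha}}$. So $\theta$ is induced by an automorphism of $\alpha$, and automorphisms of $\alpha$ are detected on $\cP$. Hence $\kappa_{\one,-}=\id$ if and only if $\theta$ fixes $\coev_{\ld{\alpha}}$. Since \eqref{eq:rot} sends $\coev_{\ld{\alpha}}$ to $\coev_\alpha$, this is equation \eqref{eq:norm}.
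\end{proof}

The proof shows that the pairs $(\alpha,\sigma)$ satisfying only \eqref{eq:mult} are the bimodule equivalences $\cB\simeq\cB^\vee$, that is, the trivializations of the Serre automorphism. The extra condition is a real obstruction.

\begin{ex}\label{ex:hopf}
Let $\cB$ be the category of modules over a finite-dimensional Hopf algebra with antipode $\mathsf{S}$. An invertible object is a character $\delta$. A family $\sigma$ satisfying \eqref{eq:mult} is given by the action of a group-like element $l$ such that
\[\delta(h_{(1)})\,\mathsf{S}^2(h_{(2)})=l\,h_{(1)}\,l^{-1}\,\delta(h_{(2)})\]
for all $h$. Equation \eqref{eq:norm} says $\delta(l)=1$. So, up to isomorphism, the $SO(2)$-fixed point structures are the modular pairs in involution of Connes and Moscovici \cite{cm}.

Halbig and Kr\"ahmer \cite{hk} found Hopf algebras without such a pair. For instance, let $\zeta\in\mathbb{C}$ be a primitive fifth root of unity, and take generators $g,a,b$ with
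\begin{gather*}
g^5=1,\quad a^5=b^5=0,\quad ga=\zeta ag,\quad gb=\zeta^{-2}bg,\quad ab=\zeta^{-2}ba,\\
\Delta g=g\ot g,\quad\Delta a=1\ot a+a\ot g,\quad\Delta b=1\ot b+b\ot g^2.
\end{gather*}
Here $\mathsf{S}^2(a)=\zeta a$ and $\mathsf{S}^2(b)=\zeta^{-4}b$. For $l=g^i$ and $\delta(g)=\zeta^j$, the equation above says $i+j\equiv1$ and $i-j\equiv2$ modulo $5$. Its only solution is $(i,j)=(4,2)$, and then $\delta(l)=\zeta^3\neq1$. So the Serre automorphism of $\cB$ is trivializable, but $\cB$ has no fixed point structure. The bicategorical description in Remark \ref{rem:low} thus fails already for tricategories.
\end{ex}

\subsection{Spherical categories as homotopy fixed points}
Now let $n=3$, let $\Bbbk$ be algebraically closed of any characteristic, and let $\cB$ be the ind-completion of a finite tensor category. Given a twisted pivotal structure $(\alpha,\sigma)$ and $y\in\cD$, define $\rho_{a,y}:\Hom(ay,\alpha)\to\Hom(ya,\alpha)$ by sending $\varphi$ to
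\begin{equation}\label{eq:rho}
ya\xrightarrow{\ \coev_y\ }yayy^*\xrightarrow{\ \varphi\ }y\alpha y^*\xrightarrow{\ \sigma_y\ }\alpha y^{**}y^*\xrightarrow{\ \ev\ }\alpha.
\end{equation}

\begin{newdef}
A \emph{spherical form} for $(\alpha,\sigma)$ is a family of perfect pairings
\[\beta_p:\Hom(\one,p\alpha)\ot\Hom(p,\alpha)\to\Bbbk,\]
dinatural in $p\in\cP$, such that $\beta_{qp}(\kappa_{p,q}f,\rho_{p,q}\varphi)=\beta_{pq}(f,\varphi)$ for all $p,q\in\cP$.
\end{newdef}

These are twisted modified traces, in the spirit of \cite{gkp}. Such traces are related to the string net module of the sphere in \cite{hss}.

\begin{cor}\label{cor:spherical}
Assume $\CH{2}$. Then $O(3)$ acts on the space of finite tensor categories. The $SO(3)$-homotopy fixed point structures on $\cB$ which lift a twisted pivotal structure $(\alpha,\sigma)$ are in bijection with the spherical forms for $(\alpha,\sigma)$.

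In particular, a pivotal structure lifts if and only if it is spherical in the sense of \cite{dss}, and its lifts are the non-zero two-sided modified traces on $\cP$.
\end{cor}
\begin{proof}
Finite tensor categories are Radford objects \cite[Theorem 4]{dss}, and a reflection acts by reversing the tensor product. So the first claim follows from Theorem \ref{thm:main}(1) and (3).

Let $F$ be the oriented $2$-dimensional theory given by $(\alpha,\sigma)$. Put $\cH=F(S^1)=\HH(\cB)$, and let $\iota:\cB\to\cH$ be the canonical functor. By Theorem \ref{thm:main}(4) for $n=2$, the functor $F(D^2_+):\cH\to\Vect$ is $t=(t_\alpha,\kappa)$. Let $\eta\in\cH$ be the object $F(D^2_-)$.

The linear forms on $F(S^2)=t(\eta)$ are a set, so $SO(3)$-invariance is automatic. By Theorem \ref{thm:main}(2), the lifts are the counits for $t\dashv\eta$. Since $\cB$ is a Serre object, $t$ has a right adjoint $t^R$ in $\mathrm{Pr}$. So the lifts are the isomorphisms $\eta\cong t^R(\Bbbk)$.

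Colimits of presentable categories are limits along right adjoints. Hence the functor sending $z\in\cH$ to the presheaf $\Hom(\iota(-),z)$ on $\cP$, with its cyclic structure, is fully faithful. It sends $t^R(\Bbbk)$ to the linear dual of $t$. The classification therefore follows once we show that
\begin{equation}\label{eq:claim}
\Hom_\cH(\iota a,\eta)\cong\Hom_\cB(a,\alpha),\quad\text{with cyclic structure }\rho.
\end{equation}

Write $e$ and $c$ for the evaluation and coevaluation of $\cB$. The theory $F$ provides an adjunction $e\dashv c$ with counit $t$, and an adjunction $c\dashv e$ with unit $\eta$. The unit $u$ of the first and the counit of the second are both given by saddles. The second adjunction yields an equivalence
\[h:\cH=\Hom(\id,e\circ c)\to\End(c)\]
onto the Drinfeld centre of $\cB$, with $h(\eta)\cong\one$. As a bordism, $h$ joins a circle to an interval by one saddle, so it is a square with a hole. The same oriented bordism is obtained from $u$ by closing up the second of its two strands.

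Now $u(\one\boxtimes\one)$ is the copairing $\Delta$ dual to $t(-\ot-)$. Since $t(xq)=\Hom(\ld{(q\alpha)},x)$ for $q\in\cP$, the Yoneda lemma gives
\[\Delta=\int^{q\in\cP}q\boxtimes\ld{(q\alpha)},\qquad\text{and hence}\qquad h(\iota a)=\int^{q\in\cP}q\,a\,\ld{(q\alpha)}.\]
The bimodule structure of $u$ consists of two families of isomorphisms, dual to the associativity of $t(-\ot-)$ and to $\kappa$. For $y\in\cD$, they are given on the components of the coend by
\begin{align}
yq\boxtimes\ld{(q\alpha)}&\xrightarrow{\ \coev\ }yq\boxtimes\ld{(q\alpha)}\,\ld{y}\,y=yq\boxtimes\ld{(yq\alpha)}\,y,\label{eq:outer}\\
qy\boxtimes\ld{(q\alpha)}&\xrightarrow{\ \coev\ }qy\boxtimes y\,y^*\,\ld{(q\alpha)}\overset{\sigma_y}{\cong}qy\boxtimes y\,\ld{(qy\alpha)}.\label{eq:inner}
\end{align}
To check this, apply $t(w\ot-)$ to the first factor, for $w\in\cP$. Then \eqref{eq:outer} becomes the identity of $wy$, and \eqref{eq:inner} becomes the map induced by $\kappa_{wq,y}$, by \eqref{eq:kappa}. After the second strand is closed, \eqref{eq:outer} gives the half-braiding of $h(\iota a)$, and \eqref{eq:inner} gives the cyclic isomorphism $h(\iota(ya))\to h(\iota(ay))$.

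A morphism $h(\iota a)\to\one$ in $\cB$ is a natural family $\psi_q:qa\to q\alpha$. By \eqref{eq:outer}, it commutes with the half-braidings if and only if $\psi_{yq}=\id_y\ot\psi_q$. Extending $\psi$ to all $q\in\cB$ by cocontinuity, this means that $\psi_q=\id_q\ot\varphi$ for a unique $\varphi:a\to\alpha$. Thus
\[\Hom(\iota a,\eta)\cong\Hom(h(\iota a),\one)\cong\Hom(a,\alpha).\]
Precomposition with \eqref{eq:inner} sends $\varphi:ay\to\alpha$ to the composite \eqref{eq:rho}. This proves \eqref{eq:claim}.

Finally let $\alpha=\one$. A two-sided modified trace $\tr$ defines dinatural pairings $\beta_p(f,\varphi)=\tr_p(f\circ\varphi)$. They are invariant under rotation, because the right partial trace of $f\circ\varphi\in\End(pq)$ equals the left partial trace of $\kappa f\circ\rho\varphi\in\End(qp)$. Conversely, given invariant dinatural pairings $\beta$, put
\[\tr_p(g)=\beta_{pp^*}\big((g\ot\id)\circ\coev_p,\ \widetilde{\ev}_p\big),\]
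where $\widetilde{\ev}_p:pp^*\to\one$ is the pivotal evaluation. Dinaturality shows that $\tr$ is cyclic, has the right partial trace property, and gives back $\beta$. Invariance identifies $\tr$ with its mirror image, which has the left partial trace property. The two constructions are mutually inverse.

By \cite{gkp}, a non-zero modified trace on $\cP$ exists only in the unimodular case, and its pairings are then perfect. By \cite{ss}, a unimodular pivotal finite tensor category has a non-zero two-sided modified trace if and only if it is spherical. This proves the last claim.
\end{proof}

\begin{thebibliography}{HSV17}
\bibitem[AF21]{af} D.~Ayala and J.~Francis, \emph{Traces for factorization homology in dimension 1}, arXiv:2105.01143.
\bibitem[BD13]{bd} M.~Boyarchenko and V.~Drinfeld, \emph{A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topol. 4 (2013).
\bibitem[BJS21]{bjs} A.~Brochier, D.~Jordan and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. 157 (2021).
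\bibitem[BR23]{br} C.~Brav and N.~Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi-Yau structures}, arXiv:2305.10323.
\bibitem[CM99]{cm} A.~Connes and H.~Moscovici, \emph{Cyclic cohomology and Hopf algebras}, Lett. Math. Phys. 48 (1999).
\bibitem[DSS20]{dss} C.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. 268 (2020).
\bibitem[FST26]{fst} D.~Freed, C.~Scheimbauer and C.~Teleman, \emph{Fully local Reshetikhin-Turaev theories}, arXiv:2601.05518.
\bibitem[GKP22]{gkp} N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory 25 (2022).
\bibitem[GP21]{gp} D.~Grady and D.~Pavlov, \emph{The geometric cobordism hypothesis}, arXiv:2111.01095.
\bibitem[Hau17]{haugseng} R.~Haugseng, \emph{The higher Morita category of $E_n$-algebras}, Geom. Topol. 21 (2017).
\bibitem[HK19]{hk} S.~Halbig and U.~Kr\"ahmer, \emph{A Hopf algebra without a modular pair in involution}, in: Geometric Methods in Physics XXXVII, Birkh\"auser, 2019.
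\bibitem[HSS26]{hss} B.~Ha\"ioun, W.~Stewart and F.~Sytilidis, \emph{String nets for twisted pivotal categories}, arXiv:2605.28650.
\bibitem[HSV17]{hsv} J.~Hesse, C.~Schweigert and A.~Valentino, \emph{Frobenius algebras and homotopy fixed points of group actions on bicategories}, Theory Appl. Categ. 32 (2017), arXiv:1607.05148.
\bibitem[HV17]{hv} J.~Hesse and A.~Valentino, \emph{The Serre automorphism via homotopy actions and the Cobordism Hypothesis for oriented manifolds}, arXiv:1701.03895.
\bibitem[JS17]{js} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017).
\bibitem[Lur09]{lurie} J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, Int. Press, 2009.
\bibitem[Lur17]{ha} J.~Lurie, \emph{Higher Algebra}, 2017.
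\bibitem[Mas26]{masuda} N.~Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.
\bibitem[MS23]{ms} L.~M\"uller and L.~Stehouwer, \emph{Reflection structures and spin statistics in low dimensions}, arXiv:2301.06664.
\bibitem[Sch14]{scheimbauer} C.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, Ph.D. thesis, ETH Z\"urich, 2014.
\bibitem[SP13]{sp} C.~Schommer-Pries, \emph{Dualizability in low-dimensional higher category theory}, arXiv:1308.3574.
\bibitem[SS23]{ss} T.~Shibata and K.~Shimizu, \emph{Modified traces and the Nakayama functor}, Algebr. Represent. Theory 26 (2023).
\bibitem[TV15]{tv} B.~To\"en and G.~Vezzosi, \emph{Caract\`eres de Chern, traces \'equivariantes et g\'eom\'etrie alg\'ebrique d\'eriv\'ee}, Selecta Math. 21 (2015).
\end{thebibliography}
\end{document}
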